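\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}

\title{Arbitrary Dynamics in the Competition for a Single Nutrient in the Unstirred Chemostat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the unstirred chemostat, a reaction--diffusion model in which $n$ species compete for one nutrient supplied at one end of an interval. For two species the model reduces to a monotone system. For three or more, this structure is lost, and it has remained open how many species can coexist stably and whether they must approach an equilibrium. We show that there is no bound on their number and essentially no restriction on their dynamics. Up to a time rescaling and an arbitrarily small error, every polynomial selection equation on the simplex of frequencies is the flow of the model on a globally attracting invariant simplex. In particular, two species can have any number of stable coexistence equilibria, three can have any number of stable limit cycles, and four can have a hyperbolic strange attractor. All diffusion rates are equal, no coefficient depends on position, and the growth functions are increasing, concave and arbitrarily close to a single Monod function. The proof writes each population as an amplitude times a principal eigenfunction, and prescribes the principal eigenvalues by letting the species differ only in thin zones. We also show that any number of species with exact Monod kinetics can coexist stably when washout is slow.
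\end{abstract}

\section{Introduction}

\subsection{The role of nutrient gradients in competition}

In a well-stirred chemostat with increasing growth functions and a common removal rate, competition for one nutrient has a simple outcome. The species that breaks even at the lowest concentration eliminates the others~\cite{AM,SW}. Natural microbial communities are far more diverse than this suggests, and incomplete mixing is one of the classical explanations. The gradostat, a chain of linked vessels, and its continuous counterpart, the \emph{unstirred chemostat}~\cite{SoW,HW}, were developed to examine this explanation. In both, a nutrient gradient allows two species to coexist.

How much more a gradient allows is much less well understood. Smale~\cite{Smale} showed that abstract competitive systems of $n$ species can carry any flow on an attracting simplex. His construction, however, uses freely chosen interactions between the species. In the unstirred chemostat a species is described by one increasing function of one variable, and it affects its rivals only by consuming the nutrient. We prove that Smale's conclusion nevertheless holds in this model, up to an arbitrarily small error.

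\subsection{The unstirred chemostat model}

In dimensionless form, the model of Hsu and Waltman~\cite{HW} with $n$ species is
\begin{equation}\label{eq:model}
\begin{cases}
S_t=S_{xx}-\sum_{j=1}^n f_j(S)u_j & 0<x<1,\\
(u_i)_t=(u_i)_{xx}+f_i(S)u_i & 0<x<1,\\
S_x=-1,\quad (u_i)_x=0 & x=0,\\
S_x+\gamma S=0,\quad (u_i)_x+\gamma u_i=0 & x=1.
\end{cases}
\end{equation}
Here $S$ is the nutrient concentration, $u_i$ is the density of species $i$, $f_i$ is its growth function, and $\gamma>0$ is the washout rate. Initial data are continuous and nonnegative. The standard growth function is the Monod function $mS/(a+S)$. Unless stated otherwise, linear operators carry the boundary conditions
\begin{equation}\label{eq:bc}
\phi'(0)=0,\qquad \phi'(1)+\gamma\phi(1)=0.
\end{equation}
The nutrient profile of the empty vessel is $z(x)=1+\gamma^{-1}-x$. The function $S+\sum_j u_j-z$ solves the heat equation with~\eqref{eq:bc}. It therefore tends to zero, and solutions of~\eqref{eq:model} are global and bounded.

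Our species will be perturbations of a reference species with growth function $f$. For a positive $S\in C[0,1]$, let $\lambda[S]$ and $\phi[S]>0$ be the principal eigenvalue and eigenfunction of
\begin{equation}\label{eq:eigen}
-\phi''-f(S)\phi=\lambda\phi,\qquad \phi(0)=1.
\end{equation}
We write $\lambda_i[S]$ and $\phi_i[S]$ when $f$ is replaced by $f_i$. We assume:
\begin{itemize}
\item[(F1)] $f\in C^\infty[0,\infty)$, $f(0)=0$, $f'>0$ and $f''<0$.
\item[(F2)] $\lambda[z]<0$, that is, the reference species can invade the empty vessel.
\end{itemize}
We first record the standard description of the single-species equilibrium (see~\cite{HW,SW}).

\begin{proposition}\label{prop:single}
Under (F1) and (F2), the problem $\theta''+f(z-\theta)\theta=0$ with~\eqref{eq:bc} has a unique solution with $0<\theta<z$. The profile $S_*=z-\theta$ satisfies $S_*'<0$ on $[0,1]$.
\end{proposition}
\begin{proof}
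A small multiple of $\phi[z]$ is a subsolution and $z$ is a strict supersolution. Uniqueness holds because $f(z-\theta)$ decreases with $\theta$. Finally, $S_*''=f(S_*)\theta>0$ and $S_*'(1)=-\gamma S_*(1)<0$.
\end{proof}

Our last assumption is
\begin{itemize}
\item[(F3)] $2f(S_*)\theta^2<3S_*'\theta'$ at some point of $[0,1]$.
\end{itemize}
Evaluating at $x=1$ and using concavity, we see that (F3) holds if $2f'(0)\theta(1)<3\gamma^2$. Since $\theta(1)<1/\gamma$, it suffices that $2f'(0)\le 3\gamma^3$. For example, $f(S)=6S/(1+S)$ with $\gamma=2$ satisfies (F1)--(F3), because $\lambda[z]\le\gamma-\int_0^1f(z)<0$. For arbitrary $\gamma,a>0$, the Monod function satisfies (F1)--(F3) for all $m$ in an interval above the survival threshold, since $\theta\to0$ at that threshold.

\subsection{The dynamics of $n$ competitors}

Let $\Sigma=\{p\in\R^n: p_i\ge0,\ \sum_i p_i=1\}$. Our main result is the following.

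\begin{theorem}\label{thm:main}
Assume (F1)--(F3). Let $n\ge2$ and $N\ge1$, and let $g:\Sigma\to\R^n$ be any polynomial map of degree less than $N$. There exist $h_1,\dots,h_n\in C_c^\infty(0,\infty)$ with the following property. For every $K\ge1$ and all sufficiently small $\eps>0$, the functions
\[
f_i=f+\eps h_i
\]
satisfy (F1), and~\eqref{eq:model} has an invariant set $\cM_\eps$, the image of a $C^K$ embedding of $\Sigma$ in $C[0,1]^{n+1}$, such that:
\begin{itemize}
\item[(i)] The image of $p\in\Sigma$ satisfies $S=S_*+O(\eps)$ and $u_i=p_i(\theta+O(\eps))$, uniformly in $x$ and $p$.
\item[(ii)] The flow on $\cM_\eps$ is
\begin{equation}\label{eq:reduced}
\dot p_i=\eps^N p_i\bigl(g_i(p)-p\cdot g(p)+\mathcal E_i(p,\eps)\bigr),\qquad \|\mathcal E_i(\cdot,\eps)\|_{C^K(\Sigma)}=O(\eps).
\end{equation}
\item[(iii)] Every solution in which all $n$ species are initially present converges exponentially to a solution lying in the interior of $\cM_\eps$. A compact invariant set in the interior of $\cM_\eps$ that is asymptotically stable for~\eqref{eq:reduced} is asymptotically stable for~\eqref{eq:model}.
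\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Assume (F1)--(F3). Each of the following occurs in~\eqref{eq:model} for growth functions that satisfy (F1) and are arbitrarily close to $f$ in $C^\infty$.
\begin{itemize}
\item[(a)] For any $n\ge2$, a stable coexistence equilibrium attracts every solution in which all $n$ species are present.
\item[(b)] For $n=2$, there are arbitrarily many stable coexistence equilibria.
\item[(c)] For $n=3$, there are arbitrarily many stable limit cycles with all species present.
\item[(d)] For $n=4$, there is a hyperbolic strange attractor with all species present.
\end{itemize}
More generally, every hyperbolic attractor of a smooth flow in $\R^{n-1}$ occurs with $n$ species, up to orbit equivalence.
\end{corollary}

The functions $f_i$ above can be taken close to a Monod function, but they are not themselves of Monod type. The number of coexisting species is unbounded within the Monod family as well.

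\begin{theorem}\label{thm:monod}
Let $n\ge2$ and $a_1>\dots>a_n>0$. There exist $m_1,\dots,m_n>0$ such that, for all sufficiently small $\gamma>0$, system~\eqref{eq:model} with $f_i(S)=\gamma m_iS/(a_i+S)$ has a linearly stable equilibrium with all $n$ species present.
\end{theorem}

Sections~\ref{sec:static} and~\ref{sec:dynamic} contain the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}. Theorem~\ref{thm:monod} is proved in Section~\ref{sec:monod}.

\subsection{Related literature}

Most work on~\eqref{eq:model} concerns two species. So and Waltman~\cite{SoW} studied the coexistence equilibria. Hsu and Waltman~\cite{HW} reduced the model to a monotone system and obtained conditions for persistence and extinction. Wu~\cite{Wu} constructed global branches of coexistence equilibria, and Nie and Wu~\cite{NW} studied their uniqueness and stability for a restricted range of growth rates. For the gradostat, Hofbauer and So~\cite{HS} showed that a two-species coexistence equilibrium can be unstable. Monotonicity rules out attracting cycles for two species, so the number of species in Corollary~\ref{cor}(c) is minimal.

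The closest results for larger communities concern equilibria and persistence. Baxley and Robinson~\cite{BR} approached coexistence in the unstirred chemostat by local bifurcation. In the gradostat, J\"ager, Smith and Tang~\cite{JST} showed that generically no more species than vessels coexist at equilibrium, and Tambulea~\cite{Tam} gave sufficient conditions for persistence. In models whose coefficients depend on position, slow diffusion permits coexistence equilibria of several species~\cite{DM}, while fast diffusion leads to exclusion~\cite{CML}. The oscillations and chaos simulated by Huisman and Weissing~\cite{HuW} use at least three resources. To our knowledge, neither stable coexistence of arbitrarily many species nor any nonstationary attractor has been established for~\eqref{eq:model}.

Realizing prescribed vector fields on invariant manifolds of parabolic equations is a method developed by Pol\'a\v cik and others; see~\cite{DP}, and~\cite{KV} for Lotka--Volterra systems. Recently, periodic solutions have been constructed for diffusive predator--prey~\cite{LX} and epidemic~\cite{LSZZ} models by choosing the spatial dependence of the coefficients. That freedom is absent from~\eqref{eq:model}.

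Our starting point is the work of Berestycki, Fagan and Safsten~\cite{BFS} on predator--prey systems with exclusion zones. They write the consumer as an amplitude times the principal eigenfunction determined by the resource, and replace its equation by the scalar condition that the principal eigenvalue vanish. They also analyze the limit in which the interaction is confined to a thin zone and reduces to a condition at one point. We use both ideas, for a different purpose. Where they find a zero of one eigenvalue by a degree argument, we prescribe $n$ eigenvalues as functions of the amplitudes, using thin zones as controls.

Two further ideas come from elsewhere. The thin zones are combined in the manner of the needle variations of control theory~\cite{Pon}, with one control acting on a whole family of systems as in~\cite{ABS}. The polynomial structure in Lemma~\ref{lem:poly} is a form of a principle of Mesz\'ena, Gyllenberg, Jacobs and Metz~\cite{MGJM} for similar competitors.

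\section{Prescribing the principal eigenvalues}\label{sec:static}

In this section we construct $h=(h_1,\dots,h_n)$, in five steps. We set
\[
H=-\partial_x^2-f(S_*),\qquad V=f'(S_*)\theta,\qquad L=H+V.
\]
The operator $H$ is nonnegative and its kernel is spanned by $\theta$. Since $V>0$, the operator $L$ is positive definite. Let $\one=(1,\dots,1)$. The symbol $\equiv$ between vectors denotes equality in $\R^n/\R\one$. We denote by $\cP_k$ the space of polynomial maps $\Sigma\to\R^n/\R\one$ of degree at most $k$.

\subsection*{Step 1. Formulation with amplitudes and eigenvalues}

Fix $h\in C_c^\infty((0,\infty);\R^n)$ and let $f_i=f+\eps h_i$. Given $p\in\Sigma$, we look for $S\in C[0,1]$ and a total amplitude $s>0$ such that
\begin{equation}\label{eq:quasi}
S+s\sum_jp_j\phi_j[S]=z,\qquad \sum_jp_j\lambda_j[S]=0.
\end{equation}
We call the state formed by $S$ and $u_i=sp_i\phi_i[S]$ a \emph{quasi-equilibrium}. It satisfies
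\begin{equation}\label{eq:residual}
u_i''+f_i(S)u_i=-\lambda_i[S]\,u_i,
\end{equation}
so that $-\lambda_i[S]$ is the instantaneous growth rate of species $i$ in this state.

\begin{lemma}\label{lem:poly}
For small $|\eps|$, problem~\eqref{eq:quasi} has a unique solution near $(S_*,\theta(0))$, and this solution is smooth in $(p,\eps)$. Let $\Lambda(p,\eps)=(\lambda_1[S],\dots,\lambda_n[S])$. Then $\Lambda(p,0)=0$ and, modulo $\one$, the coefficient of $\eps^k$ in the Taylor expansion of $\Lambda$ belongs to $\cP_{k-1}$.
\end{lemma}
\begin{proof}
Principal eigenvalues are simple. Hence $\phi_j[S]=\phi[S]+\eps\tilde\phi_j(S,\eps)$ and $\lambda_j[S]=\lambda[S]+\eps\tilde\lambda_j(S,\eps)$ with smooth $\tilde\phi_j$ and $\tilde\lambda_j$. With $\pi=\eps p$, problem~\eqref{eq:quasi} becomes
\[
S+s\phi[S]+s\sum_j\pi_j\tilde\phi_j(S,\eps)=z,\qquad \lambda[S]+\sum_j\pi_j\tilde\lambda_j(S,\eps)=0.
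\]
Regard $(\pi,\eps)\in\R^{n+1}$ as independent parameters. When they vanish, $(S_*,\theta(0))$ is a solution, and the linearization in $(S,s)$ is a compact perturbation of the identity.

Let $(\sigma,s_1)$ lie in its kernel. The corresponding variation of $s\phi[S]$ is $-\sigma$, and that of $\lambda[S]$ is zero. Differentiating~\eqref{eq:eigen} gives $-H\sigma=V\sigma$, so $\sigma=0$ and then $s_1=0$. By the implicit function theorem, $(S,s)$ is a smooth function of $(\eps p,\eps)$. Therefore $\Lambda\equiv\eps(\tilde\lambda_i(S,\eps))_i$ is $\eps$ times a smooth function of $(\eps p,\eps)$, which gives the bound on the degrees.
\end{proof}

The rest of this section proves the following statement.

\begin{proposition}\label{prop:static}
For $g$ and $N$ as in Theorem~\ref{thm:main}, there exists $h\in C_c^\infty((0,\infty);\R^n)$ such that, uniformly on $\Sigma$,
\[
\Lambda_i(p,\eps)=-\eps^N\bigl(g_i(p)-p\cdot g(p)\bigr)+O(\eps^{N+1}).
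\]
\end{proposition}

\subsection*{Step 2. Thin zones}

Fix a nonzero, nonnegative $\beta\in C_c^\infty(0,1)$. In this section a dot denotes $d/d\tau$. The \emph{zone} with data $(x_0,\xi,\zeta)\in(0,1)\times\R^n\times\R^n$ and small width $\eta>0$ is the function
\begin{equation}\label{eq:zone}
S\longmapsto \eta^{-1}\dot\beta(\tau)\,\xi+\ddot\beta(\tau)\,\zeta,\qquad \tau=\frac{S_*(x_0)-S}{\eta}.
\end{equation}
It depends only on the nutrient concentration. Because $S_*$ is strictly decreasing, it acts only near $x_0$.

Fix data $(x_l,\xi^l,\zeta^l)$, $1\le l\le M$, with distinct positions $x_l$. Let $h$ be the sum of the corresponding zones, with widths $\eta=(\eta_1,\dots,\eta_M)$. Although $h$ is singular as $\eta\to0$, the eigenvalues are not.

\begin{lemma}\label{lem:smooth}
There is a smooth function $\tilde\Lambda(p,\eps,\eta)$, defined for $p\in\Sigma$ and $(\eps,\eta)$ near $0$ in $\R^{1+M}$, such that $\tilde\Lambda(p,\eps,0)=0$. For each small $\eta$ with positive entries, $\tilde\Lambda(p,\eps,\eta)=\Lambda(p,\eps)$ when $|\eps|$ is sufficiently small.
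\end{lemma}
\begin{proof}
We solve~\eqref{eq:quasi} by shooting, with unknowns $s,\lambda_1,\dots,\lambda_n$. Put
\[
r_i=\phi_i'/\phi_i,\qquad u_i=sp_i\phi_i,\qquad S=z-\sum_ju_j,\qquad W=-S'=1+\sum_ju_jr_j.
\]
The initial value problem is
\begin{equation}\label{eq:outer}
\phi_i'=r_i\phi_i,\qquad r_i'=-r_i^2-f(S)-\eps h_i(S)-\lambda_i,\qquad \phi_i(0)=1,\quad r_i(0)=0,
\end{equation}
and the equations to be solved are
\begin{equation}\label{eq:shoot}
r_i(1)=-\gamma\quad(1\le i\le n),\qquad \sum_jp_j\lambda_j=0.
\end{equation}
Without the term $\eps h_i$, these have the reference solution $s=\theta(0)$, $\lambda_i=0$, $\phi_i=\theta/\theta(0)$, along which $W>0$.

Inside a zone, whose index we omit, we take $\tau\in[0,1]$ as the independent variable. Then~\eqref{eq:outer} becomes
\begin{equation}\label{eq:inner}
\dot x=\frac{\eta}{W},\qquad \dot\phi_i=\frac{\eta r_i\phi_i}{W},\qquad
\dot r_i=-\frac{\eps\xi_i\dot\beta+\eta\bigl(\eps\zeta_i\ddot\beta+r_i^2+f(S)+\lambda_i\bigr)}{W}.
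\end{equation}
It follows that $\dot S=-\eta$ and
\begin{equation}\label{eq:W}
\frac{d}{d\tau}\frac{W^2}{2}=-\sum_ju_j\Bigl(\eps\xi_j\dot\beta+\eta\bigl(\eps\zeta_j\ddot\beta+f(S)+\lambda_j\bigr)\Bigr).
\end{equation}
System~\eqref{eq:inner} is smooth for small $\eps$ and $\eta$ of either sign. When $\eta=0$, the quantities $x$ and $u_j$ are constant. By~\eqref{eq:W}, $W$ is then a function of $\beta(\tau)$, and hence so is each $r_i$. Since $\beta(0)=\beta(1)=0$, the time-one map of~\eqref{eq:inner} is the identity when $\eta=0$.

We now follow~\eqref{eq:outer} without the term $\eps h_i$ until $S$ reaches the level of the first zone, apply the time-one map of~\eqref{eq:inner}, continue to the level of the next zone, and so on up to $x=1$. All levels are crossed transversally. Near the reference solution, the resulting values $r_i(1)$ are therefore smooth in $(s,\lambda,p,\eps,\eta)$. For small positive widths they are the values given by~\eqref{eq:outer}. If $\eta=0$ or $\eps=0$, they are those of the unperturbed problem.

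It remains to check that~\eqref{eq:shoot} is nondegenerate at the reference solution. An element $(\delta s,\delta\lambda)$ of the kernel gives variations $\delta\phi_i$ and $\sigma=\delta S$ that satisfy~\eqref{eq:bc} and
\[
H\delta\phi_i=\bigl(f'(S_*)\sigma+\delta\lambda_i\bigr)\theta/\theta(0).
\]
Testing with $\theta$ shows that all $\delta\lambda_i$ are equal, so they vanish by the last equation in~\eqref{eq:shoot}. Then $L\sigma=0$, so $\sigma=0$ and $\delta s=-\sigma(0)=0$. The implicit function theorem now yields $\lambda=\tilde\Lambda(p,\eps,\eta)$. For fixed positive widths, it agrees with $\Lambda$ near $\eps=0$ by the uniqueness in Lemma~\ref{lem:poly}.
\end{proof}

\subsection*{Step 3. Thin-limit analysis of a zone}

For $k\ge1$, define
\begin{equation}\label{eq:q}
q_k=\frac{f(S_*)\theta}{|S_*'|}+\frac{3k-1}{2k-1}\,\frac{\theta'}{\theta}.
\end{equation}
Since $\theta'(0)=0$, we have $q_k(0)>0$. Since $(3k-1)/(2k-1)>3/2$ and $\theta'\le0$, we have $q_k<0$ at any point where (F3) holds. Thus \emph{every $q_k$ takes both signs in $(0,1)$}. This is our only use of (F3). For $k\ge2$, we also set
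\[
\Omega_k(\xi,\zeta)=\bigl((p\cdot\xi)\zeta-(p\cdot\zeta)\xi\bigr)(p\cdot\xi)^{k-2}.
\]

\begin{lemma}\label{lem:zone}
Modulo $\one$, the coefficient of $\eps^k$ in $\partial_{\eta_l}\tilde\Lambda(p,\eps,0)$ is $\Gamma_k(x_l,\xi^l,\zeta^l)$, where
\begin{equation}\label{eq:Gamma}
\Gamma_k(x,\xi,\zeta)=A_k(x)\,q_k(x)\,(p\cdot\xi)^{k-1}\xi+B_k(x)\,\Omega_k(\xi,\zeta)+C_k(x,\xi).
\end{equation}
Here $A_k$ and $B_k$ are positive and continuous, and $C_k(x,\xi)\in\cP_{k-2}$ is continuous and homogeneous of degree $k$ in $\xi$. The last two terms are absent when $k=1$.
\end{lemma}
\begin{proof}
Zones of width zero have no effect, so we may consider one zone, with data $(x_0,\xi,\zeta)$ and width $\eta$. Start~\eqref{eq:inner} from the reference solution at $x_0$, with $\lambda=0$. Let $J_i$ be the $\eta$-derivative at $\eta=0$ of the increment of $r_i$ over $0\le\tau\le1$.

Outside the zone,
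\[
(r_i-r_j)'+(r_i+r_j)(r_i-r_j)=-(\lambda_i-\lambda_j),
\]
and both differences vanish when $\eta=0$. Hence $\varrho=\partial_\eta(r_i-r_j)|_{\eta=0}$ satisfies $(\theta^2\varrho)'=-\theta^2\partial_\eta(\tilde\Lambda_i-\tilde\Lambda_j)$ on each side of $x_0$. It vanishes at $0$ and $1$. Because the time-one map is the identity at $\eta=0$, its jump at $x_0$ is $J_i-J_j$. Integration gives
\begin{equation}\label{eq:jump}
\partial_\eta\tilde\Lambda(p,\eps,0)\equiv\frac{\theta(x_0)^2}{\int_0^1\theta^2}\,J.
\end{equation}

To compute $J$, we absorb $\eps$ into $\xi$ and $\zeta$. Write $\theta$, $r$, $w$, $f_*$ for the values at $x_0$ of $\theta$, $\theta'/\theta$, $|S_*'|$, $f(S_*)$, and put
\[
\alpha=\theta\,p\cdot\xi,\qquad \alpha_2=\theta\sum_jp_j\xi_j^2,\qquad \omega(b)=(w^2-2\alpha b)^{1/2},
\]
\[
R_1(b)=\int_0^b\omega^{-1},\qquad R_3(b)=\int_0^b\omega^{-3},\qquad Q(b)=\int_0^bR_3.
\]
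Below, these four functions are evaluated at $b=\beta(\tau)$, and integrals are over $0\le\tau\le1$. At $\eta=0$ the solution of~\eqref{eq:inner} is
\[
u_j=p_j\theta,\qquad W=\omega,\qquad r_i=r-\xi_iR_1.
\]
Let $P$ and $E$ be the $\eta$-derivatives at $\eta=0$ of $\sum_ju_j\xi_j$ and $W^2/2$, respectively. By~\eqref{eq:inner} and~\eqref{eq:W},
\[
\dot P=\frac{\alpha r-\alpha_2R_1}{\omega},\qquad \dot E=-P\dot\beta-\theta(p\cdot\zeta)\ddot\beta-f_*\theta,
\]
\[
J_i=\xi_i\int\frac{\dot\beta E}{\omega^3}-\zeta_i\int\frac{\ddot\beta}{\omega}-\int\frac{(r-\xi_iR_1)^2+f_*}{\omega}.
\]
Integration by parts produces no boundary terms and yields
\[
\int\frac{\dot\beta E}{\omega^3}=-\int R_3\dot E=-\int Q\dot P-\theta(p\cdot\zeta)\int\frac{\dot\beta^2}{\omega^3}+f_*\theta\int R_3,
\qquad -\int\frac{\ddot\beta}{\omega}=\alpha\int\frac{\dot\beta^2}{\omega^3}.
\]
Up to a term independent of $i$, it follows that $J_i$ equals
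\begin{equation}\label{eq:J}
\begin{split}
&\xi_i\int\Bigl(f_*\theta R_3+r\,\frac{2R_1-\alpha Q}{\omega}\Bigr)
+\theta\bigl((p\cdot\xi)\zeta_i-(p\cdot\zeta)\xi_i\bigr)\int\frac{\dot\beta^2}{\omega^3}\\
&\qquad+\int\frac{\xi_i\alpha_2R_1Q-\xi_i^2R_1^2}{\omega}.
\end{split}
\end{equation}

We extract the part of degree $k$ in $(\xi,\zeta)$. Let $\nu=\alpha\beta/w^2$. Then $w/\omega=(1-2\nu)^{-1/2}=\sum_{k\ge0}c_k\nu^k$, where $c_k>0$ and $c_{k-1}/c_k=k/(2k-1)$. Moreover,
\[
\alpha R_1=w-\omega,\qquad \alpha R_3=\omega^{-1}-w^{-1},\qquad \alpha^2Q=w-\omega-w\nu.
\]
The first integrand in~\eqref{eq:J}, multiplied by $\alpha$, is therefore
\[
\frac{f_*\theta}{w}\Bigl(\frac w\omega-1\Bigr)+r\Bigl((1+\nu)\frac w\omega-1\Bigr)=\sum_{k\ge1}c_k\,q_k(x_0)\,\nu^k.
\]
Since $\int\beta^k>0$, this gives the first term of~\eqref{eq:Gamma}. The second term arises in the same way, because $(1-2\nu)^{-3/2}$ has positive Taylor coefficients and $\int\dot\beta^2\beta^{k-2}>0$. The last integral in~\eqref{eq:J} contributes multiples of $\xi_i\alpha_2\alpha^{k-3}$ (for $k\ge3$) and $\xi_i^2\alpha^{k-2}$ (for $k\ge2$). Both have degree $k-2$ in $p$. Together with~\eqref{eq:jump}, this proves the lemma.
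\end{proof}

\subsection*{Step 4. The cone generated by the zones}

Widths must be positive, so only positive combinations of the $\Gamma_k$ are available. The next lemma shows that these suffice. Let
\[
\cJ=\cP_0\times\dots\times\cP_{N-1},\qquad \Gamma=(\Gamma_1,\dots,\Gamma_N)\in\cJ.
\]

\begin{lemma}\label{lem:cone}
The convex cone generated by the vectors $\Gamma(x,\xi,\zeta)$, with $x\in(0,1)$ and $\xi,\zeta\in\R^n$, is all of $\cJ$.
\end{lemma}
\begin{proof}
Otherwise, as $\cJ$ has finite dimension, some nonzero linear functional $(\ell_1,\dots,\ell_N)$ is nonnegative on the cone. Let $k$ be the largest index with $\ell_k\neq0$. Replacing $(\xi,\zeta)$ by $(t\xi,t\zeta)$ and letting $t\to\infty$, we obtain
\begin{equation}\label{eq:sign}
\ell_k\bigl(\Gamma_k(x,\xi,\zeta)\bigr)\ge0\qquad\text{for all }x,\xi,\zeta.
\end{equation}
If $k=1$, then $\Gamma_1=A_1q_1\xi$ and~\eqref{eq:sign} forces $\ell_1=0$. So let $k\ge2$. Since~\eqref{eq:sign} is affine in $\zeta$, the functional $\ell_k$ vanishes on the linear span $\mathcal O$ of the maps $\Omega_k(\xi,\zeta)$.

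Because $\sum_jp_j=1$ on $\Sigma$, each element of $\cP_{k-1}$ is represented by a homogeneous polynomial map $G:\R^n\to\R^n$ of degree $k-1$. Such maps are spanned by those of the form $(p\cdot\xi)^{k-1}\zeta$, and
\[
k(p\cdot\xi)^{k-1}\zeta=(k-1)\Omega_k(\xi,\zeta)+\nabla_p\bigl[(p\cdot\zeta)(p\cdot\xi)^{k-1}\bigr].
\]
Thus $G\in\mathcal O+\nabla\Phi$ for a homogeneous polynomial $\Phi$ of degree $k$. Since $p\cdot\Omega_k=0$, Euler's identity gives $k\Phi=p\cdot G$. In particular, $G\in\mathcal O$ whenever $p\cdot G=0$ identically.

If $G^0$ is homogeneous of degree $k-2$, then $G=(\sum_jp_j)G^0-(p\cdot G^0)\one$ satisfies $p\cdot G=0$, and $G\equiv G^0$ on $\Sigma$. Hence $\ell_k$ vanishes on $\cP_{k-2}$. Inequality~\eqref{eq:sign} now reduces to
\[
q_k(x)\,\ell_k\bigl((p\cdot\xi)^{k-1}\xi\bigr)\ge0.
\]
As $q_k$ takes both signs, $\ell_k$ vanishes on $\nabla(p\cdot\xi)^k$ for every $\xi$, and so on every $\nabla\Phi$. Therefore $\ell_k=0$, a contradiction.
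\end{proof}

\subsection*{Step 5. Choice of the widths}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
Apply Lemma~\ref{lem:cone} to the vectors of a basis of $\cJ$ and to their negatives. We obtain finitely many vectors $\Gamma^l=\Gamma(x_l,\xi^l,\zeta^l)$, $1\le l\le M$, whose nonnegative combinations fill $\cJ$. This property survives small perturbations, so we may take the $x_l$ distinct. Let $\mathbf g=(0,\dots,0,-g)\in\cJ$. Writing $\mathbf g-\sum_l\Gamma^l$ as a nonnegative combination, we find $b^0\in(0,\infty)^M$ with $\sum_lb^0_l\Gamma^l=\mathbf g$.

Let $T(\eta)$ be the list of the coefficients of $\eps,\dots,\eps^N$ in $\tilde\Lambda(\cdot,\eps,\eta)$, taken modulo $\one$. By Lemmas~\ref{lem:poly} and~\ref{lem:smooth}, $T$ is smooth near $0$, $T(0)=0$, and $T(\eta)\in\cJ$ when all $\eta_l>0$. After composing with a continuous linear projection onto $\cJ$, which changes nothing for positive widths, we may assume that $T$ takes all its values in $\cJ$. By Lemma~\ref{lem:zone}, $\partial_{\eta_l}T(0)=\Gamma^l$.

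The map $(\kappa,b)\mapsto T(\kappa b)/\kappa$ extends smoothly to $\kappa=0$, where it is the surjective linear map $b\mapsto\sum_lb_l\Gamma^l$. By the implicit function theorem, for small $\kappa>0$ there is $b\in(0,\infty)^M$ near $b^0$ with $T(\kappa b)=\kappa\mathbf g$. Fix such $\kappa$ and $b$, and let $h$ be the sum of the zones with widths $\kappa b_l$. Then $\Lambda\equiv-\kappa\eps^Ng+O(\eps^{N+1})$. Replacing $h$ by $\kappa^{-1/N}h$ removes the factor $\kappa$. The condition $p\cdot\Lambda=0$ determines the component along $\one$ and gives the stated formula.
\end{proof}

\section{Dynamics on the invariant simplex}\label{sec:dynamic}

We now prove Theorem~\ref{thm:main}, with $h$ fixed as in Proposition~\ref{prop:static}. Since $h$ has compact support in $(0,\infty)$, each $f_i=f+\eps h_i$ satisfies (F1) for small $\eps$. We use the invariant manifold theorem in the following standard form; see~\cite[Section~6.1]{Henry}.

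\begin{lemma}\label{lem:henry}
Let $\cA$ generate an exponentially decaying analytic semigroup on a Banach space $Z$, and consider
\begin{equation}\label{eq:standard}
\dot p=\cF(p,y,\eps),\qquad \dot y=\cA y+\cG(p,y,\eps),\qquad p\in\R^d,\quad y\in Z.
\end{equation}
Suppose that $\cF$ and $\cG$ are smooth with bounded derivatives for $(y,\eps)$ near $(0,0)$, and that $\cF$, $\cG$, $D_y\cF$ and $D_y\cG$ vanish when $(y,\eps)=(0,0)$. For every $K'$ there are $\delta,\mu,C>0$ and a $C^{K'}$ map $\cY(p,\eps)$ with $\cY(p,0)=0$ such that the following holds for small $|\eps|$. The graph of $\cY(\cdot,\eps)$ is the union of the entire orbits contained in $\{\|y\|\le\delta\}$. Every solution with $\|y(0)\|\le\delta$ stays within $Ce^{-\mu t}\|y(0)-\cY(p(0),\eps)\|$ of some solution on the graph, for all $t\ge0$.
\end{lemma}

\subsection*{Step 1. Construction of the simplex}

Let $U=\sum_ju_j$ and $\langle u\rangle=\int_0^1u\theta$. We use the coordinates
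\[
p_i=\frac{\langle u_i\rangle}{\langle U\rangle},\qquad Y=S+U-z,\qquad v=U-\theta,\qquad \rho_i=u_i-p_iU.
\]
The point $p$ lies in the hyperplane $\sum_ip_i=1$. The variable $y=(Y,v,\rho)$ lies in the subspace $Z$ of $C[0,1]^{n+2}$ defined by $\langle\rho_i\rangle=0$ and $\sum_i\rho_i=0$. Note that $S=S_*+Y-v$. With
\[
e_i=f_i(S)-f(S_*),\qquad D_i=e_iu_i-p_i\sum_je_ju_j,
\]
system~\eqref{eq:model} becomes
\begin{equation}\label{eq:coords}
\dot p_i=\frac{\langle D_i\rangle}{\langle U\rangle},\qquad Y_t=Y_{xx},\qquad v_t=-Hv+\sum_je_ju_j,\qquad (\rho_i)_t=-H\rho_i+D_i-\dot p_iU.
\end{equation}
When $\eps=0$, we have $D_i=(f(S)-f(S_*))\rho_i=O(\|y\|^2)$ and $\sum_je_ju_j=V(Y-v)+O(\|y\|^2)$. So~\eqref{eq:coords} has the form~\eqref{eq:standard} with
\[
\cA y=(Y_{xx},\ -Lv+VY,\ -H\rho).
\]
This operator is triangular. Its semigroup decays exponentially because $\gamma>0$, $L$ is positive definite, and $H$ is positive definite on the orthogonal complement of $\theta$. We multiply $\cF$ and $\cG$ by a compactly supported smooth function of $p$ equal to $1$ near $\Sigma$, and apply Lemma~\ref{lem:henry} with $K'=K+N+2$.

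The set $\{p_i=0,\ \rho_i=0\}$ is invariant. Applying the lemma within this set, and using the description of the graph by entire orbits, we see that the $\rho_i$-component of $\cY$ vanishes when $p_i=0$. Hence the reduced flow preserves each hyperplane $p_i=0$, and it preserves $\Sigma$ in both time directions. Let $\cM_\eps$ be the part of the graph over $\Sigma$. Since $\cY$ and $D_p\cY$ are $O(\eps)$, we have $\|\rho_i\|\le C\eps p_i$ on $\cM_\eps$. This proves~(i).

\subsection*{Step 2. The flow on the simplex}

The quasi-equilibrium with parameter $\hat p\in\Sigma$ has coordinates $y=O(\eps)$ and
\[
p_i=\frac{\hat p_i\langle\phi_i\rangle}{\sum_j\hat p_j\langle\phi_j\rangle}.
\]
The map $\hat p\mapsto p$ preserves the faces of $\Sigma$ and is $O(\eps)$-close to the identity in $C^1$, so it is a diffeomorphism of $\Sigma$. The quasi-equilibria thus form a graph $y=\hat\cY(p,\eps)$, with values in the domain of $\cA$, and $\hat\cY=O(\eps)$ in $C^1$.

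By~\eqref{eq:residual}, the velocity at a quasi-equilibrium is $(u_i)_t=-\Lambda_i(\hat p,\eps)u_i$, $Y_t=0$. Set $X_i(p)=p_i(g_i(p)-p\cdot g(p))$. Proposition~\ref{prop:static} gives
\begin{equation}\label{eq:approx}
\cF(p,\hat\cY,\eps)=\eps^NX(p)+O(\eps^{N+1}),\qquad \cA\hat\cY+\cG(p,\hat\cY,\eps)=O(\eps^N).
\end{equation}
Along any entire orbit in $\cM_\eps$, the bounded function $\Delta=\cY-\hat\cY$ satisfies
\[
\dot\Delta-\cA\Delta=\bigl[\cG(p,\cY,\eps)-\cG(p,\hat\cY,\eps)\bigr]+\bigl[\cA\hat\cY+\cG(p,\hat\cY,\eps)\bigr]-D_p\hat\cY\,\cF(p,\cY,\eps).
\]
Between the two graphs, $D_y\cF$ and $D_y\cG$ are $O(\eps)$. The right-hand side is therefore bounded by $C\eps\|\Delta\|+C\eps^N$. Variation of constants from $t=-\infty$ gives $\Delta=O(\eps^N)$. Using~\eqref{eq:approx} and $D_y\cF=O(\eps)$ once more, we find, uniformly on $\Sigma$,
\[
\cF(p,\cY(p,\eps),\eps)=\eps^NX(p)+O(\eps^{N+1}).
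\]
The left-hand side is $C^{K+N+2}$ in $(p,\eps)$. By Taylor's formula in $\eps$, the error is thus $O(\eps^{N+1})$ in $C^{K+1}(\Sigma)$. Its $i$th component vanishes when $p_i=0$, and division by $p_i$ proves~(ii).

\subsection*{Step 3. Global attraction}

Consider a solution with all species present, and extend $f$ to $\R$ with $f'>0$. For $t>0$ the total density is positive and satisfies
\[
U_t=U_{xx}+\bigl(f(z+Y-U)+\eps b(x,t)\bigr)U,\qquad |b|\le\max_i\|h_i\|_\infty,
\]
where $Y\to0$ uniformly. Fix a small $\delta'>0$. There is $c>0$ such that, for small $\eps$ and large $t$, the quantity
\[
f(z+Y-\kappa\theta)+\eps b-f(S_*)
\]
is at least $c$ when $0<\kappa\le1-\delta'$, and at most $-c$ when $\kappa\ge1+\delta'$. The required smallness of $\eps$ does not depend on the solution. Hence $\kappa(t)\theta$ is a subsolution if $\kappa$ grows at exponential rate $c$ until it reaches $1-\delta'$ and then stays there. Likewise, it is a supersolution if $\kappa$ decays at rate $c$ to $1+\delta'$. By comparison, $|v|\le\delta'\theta$ for large $t$.

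For $\eps\le\delta'$ it follows that $e_i$, $D_i$ and $\dot p_i$ are eventually $O(\delta')$. The last equation of~\eqref{eq:coords} then gives the same bound for $\rho$. If $\delta'$ is small enough, the solution enters $\{\|y\|\le\delta\}$. By Lemma~\ref{lem:henry}, it approaches a solution on the graph, with coordinate $\tilde p(t)$, at the rate $e^{-\mu t}$.

We may also assume that $|e_i|\le\mu/2$ for large $t$. Since $\frac{d}{dt}\langle u_i\rangle=\langle e_iu_i\rangle$, we have $p_i(t)\ge c'e^{-\mu t/2}$ for some $c'>0$. Hence $\tilde p_i(t)>0$ for large $t$, and the limiting solution lies in the interior of $\cM_\eps$. The assertion on asymptotic stability follows from the tracking estimate in Lemma~\ref{lem:henry}. This proves~(iii) and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
We measure time in units of $\eps^{-N}$. For (a), take $g(p)=-p$ and let $\bar p=\one/n$. Without the error term, $\bar p$ is a hyperbolic sink of~\eqref{eq:reduced}. For small $\eps$, a nearby sink therefore attracts a ball about $\bar p$ that does not depend on $\eps$. Along interior orbits,
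\[
\frac{d}{dt}\,\frac1n\sum_i\log p_i=|p-\bar p|^2+O(\eps).
\]
Since $\sum_i\log p_i\le0$, every interior orbit enters this ball. Now apply Theorem~\ref{thm:main}(iii).

Next, let $X$ be a smooth vector field on a closed ball in $\R^{n-1}$. Place the ball affinely in the interior of $\Sigma$, and approximate the functions $X_i/p_i$ in $C^1$ on the ball by polynomials $g_i$. Since $\sum_iX_i=0$, the vector field in~\eqref{eq:reduced} can be made arbitrarily $C^1$-close to $X$ there. Hyperbolic attractors, including hyperbolic sinks and stable hyperbolic cycles, persist under such perturbations up to orbit equivalence~\cite[Chapter~18]{KH}. This proves the general statement, (b) and (c). For (d), use the suspension of a Plykin attractor~\cite{Ply} in a solid torus in $\R^3$.
\end{proof}

\section{Coexistence with Monod kinetics}\label{sec:monod}

The proof of Theorem~\ref{thm:monod} uses the same formulation with amplitudes and eigenvalues, now in the limit $\gamma\to0$.

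\begin{proof}[Proof of Theorem~\ref{thm:monod}]
Let $b_i(S)=S/(a_i+S)$ and write $u_i=s_i\phi_i[S]/\gamma$. Coexistence equilibria correspond to solutions, with all $s_i>0$, of
\begin{equation}\label{eq:monod}
S''=\sum_js_jm_jb_j(S)\phi_j[S],\qquad S'(0)=-1,\quad S'(1)+\gamma S(1)=0,\qquad \gamma^{-1}\lambda_i[S]=0.
\end{equation}
This problem extends smoothly to $\gamma=0$, where $\phi_i[S]=1$ and $\gamma^{-1}\lambda_i[S]$ becomes $1-m_i\int_0^1b_i(S)$.

Solve $S''=\sum_jb_j(S)$ backward from $S(1)=c>0$, $S'(1)=0$. As $c$ goes from $0$ to $\infty$, the quantity $-S'(0)=\int_0^1\sum_jb_j(S)$ goes continuously from $0$ to $n\ge2$. Hence some solution $S_0$ has $S_0'(0)=-1$. It is positive and strictly decreasing. Set
\[
s_i=\int_0^1b_i(S_0),\qquad m_i=1/s_i.
\]
Then $(S_0,s)$ solves~\eqref{eq:monod} at $\gamma=0$. Let $G$ be the Neumann Green function of $-\partial_x^2+\sum_jb_j'(S_0)$. Eliminating the variation of $S$ from the linearization of~\eqref{eq:monod} leaves the matrix
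\[
A_{ij}=m_im_j\int_0^1\!\!\int_0^1\frac{a_i}{(a_i+S_0(x))^2}\,G(x,x')\,\frac{S_0(x')}{a_j+S_0(x')}\,dx\,dx'.
\]

We use three classical facts on total positivity~\cite{GK,Karlin}. The kernels $(a+S)^{-1}$ and $(a+S)^{-2}$ are strictly totally positive on $(0,\infty)^2$. The Green function of a positive definite Sturm--Liouville operator with separated boundary conditions has nonnegative minors, and its principal minors at distinct interior points are positive. Finally, a matrix all of whose minors are positive has positive eigenvalues.

Both $i\mapsto a_i$ and $x\mapsto S_0(x)$ are decreasing. The first two facts and the Cauchy--Binet formula therefore show that all minors of $A$ are positive. In particular $A$ is invertible, and the implicit function theorem gives a coexistence equilibrium for small $\gamma>0$. By the third fact, $\operatorname{diag}(s)A$ has positive eigenvalues $\mu_1,\dots,\mu_n$.

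Linearize~\eqref{eq:model} at this equilibrium in the variables $(S,\gamma u_1,\dots,\gamma u_n)$. The resulting operators are defined by uniformly sectorial forms on $H^1(0,1)^{n+1}$ that depend smoothly on $\gamma$. At $\gamma=0$ the operator is
\[
(\sigma,\psi)\longmapsto\Bigl(\sigma''-\sum_jb_j'(S_0)\sigma-\sum_jm_jb_j(S_0)\psi_j,\ \psi''\Bigr),
\]
with Neumann conditions. Zero is a semisimple eigenvalue of multiplicity $n$, and the other eigenvalues are negative. The kernel consists of the constant vectors $\psi$, with $\sigma=-\sum_jm_j\psi_j\,Gb_j(S_0)$. The functionals $\int_0^1\psi_i$ annihilate the range.

Applied to an element of the kernel and paired with the $i$th of these functionals, the $\gamma$-derivative of the form is
\[
\Bigl(m_i\int_0^1b_i(S_0)-1\Bigr)\psi_i+s_im_i\int_0^1b_i'(S_0)\sigma=-s_i\sum_jA_{ij}\psi_j.
\]
By first-order perturbation theory for a semisimple eigenvalue~\cite{Kato}, the $n$ small eigenvalues are $-\gamma\mu_j+o(\gamma)$. The others remain in the left half-plane. The equilibrium is thus linearly stable for small $\gamma>0$.
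\end{proof}

\section{Discussion}

In a well-stirred vessel, one number per species decides the outcome of competition for a single nutrient. Theorem~\ref{thm:main} shows that no comparable rule exists without stirring. Each species then experiences a whole range of concentrations, and the composition of the community determines how much of the vessel lies at each of them. This feedback suffices to approximate any form of frequency-dependent selection. The attractors of Corollary~\ref{cor} are hyperbolic, so they persist under sufficiently small further changes in the growth functions.

The result also limits what can be inferred from measured growth curves. Under (F1)--(F3), communities whose growth curves all agree with one Monod curve to any given accuracy may converge, cycle or be chaotic. The time scale $\eps^{-N}$ in our construction is long, however, and we make no claim about how often these behaviors occur in real cultures.

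\subsection{Future work}

Three questions are left open. First, we do not know whether species with exact Monod kinetics can oscillate in~\eqref{eq:model}; the total positivity in Section~\ref{sec:monod} indicates that this family is special. Second, when (F3) fails, some of the functions $q_k$ may keep one sign, and it would be interesting to determine which dynamics then remain possible near $f$. Third, our reduction uses equal diffusion rates. With unequal rates even the two-species system loses its order structure, and fewer species may suffice for oscillations.

\end{document}
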